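\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\vol}{\mathrm{Vol}}
\newcommand{\rem}{\mathrm{Rm}}
\newcommand{\ric}{\mathrm{Ric}}
\newcommand{\diam}{\mathrm{diam}}

\title{A short proof of the compactness theorem for K\"ahler Ricci solitons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Cao and Sesum. A sequence of compact
shrinking K\"ahler Ricci solitons of real dimension $n\ge4$, with curvature
bounded in $L^{n/2}$ and $\mu(g_i,1/2)$ bounded from below, has a subsequence
converging to a compact orbifold K\"ahler Ricci soliton with finitely many
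singular points. Near a singular point, the maximum principle bounds the
curvature and all its derivatives. The exponential map at a generic nearby
regular point then gives a smooth orbifold chart. The proof treats all
dimensions at once and does not use a bound on the Ricci curvature.
\end{abstract}

\section{Introduction}

Let $M$ be a compact connected K\"ahler manifold of real dimension $n$. We are
interested in the self-similar solutions of the normalized flow
$\frac{d}{dt}g_{i\bar j}=g_{i\bar j}-R_{i\bar j}$ on $M$.

\begin{definition}
A K\"ahler structure $(g,J)$ together with a real function $f$ is a
(shrinking, gradient) \emph{K\"ahler Ricci soliton} if
$R_{i\bar j}+f_{i\bar j}=g_{i\bar j}$ and $f_{ij}=0$. In real notation,
\begin{equation}\label{eq-soliton}
\ric+\nabla^2f=g .
\end{equation}
\end{definition}

For constant $f$ this is the Einstein equation, for which orbifold compactness
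is due to Anderson \cite{And}, Bando, Kasue and Nakajima \cite{BKN}, and Tian
\cite{Tian}. Cao and Sesum \cite{CS} extended their theorem to K\"ahler Ricci
solitons. We prove their result in the following form, where $\mu$ is
Perelman's functional.

\begin{theorem}\label{thm-main}
Let $(M_i,g_i,J_i,f_i)$ be compact K\"ahler Ricci solitons of real dimension
$n\ge4$. Suppose there are constants $\Lambda$ and $A$ such that for all $i$
\begin{enumerate}
\item[(a)] $\int_{M_i}|\rem|^{n/2}\,dV_{g_i}\le\Lambda$,
\item[(b)] $\mu(g_i,1/2)\ge A$.
\end{enumerate}
Then a subsequence converges to a compact orbifold K\"ahler Ricci soliton with
finitely many singular points.
\end{theorem}

The main theorem of \cite{CS} is the case $n\ge6$, with the further hypothesis
$\ric(g_i)\ge-C$. Their theorem for surfaces, stated next, follows from
Theorem \ref{thm-main} by a computation with Chern numbers.

\begin{theorem}\label{thm-four}
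If $n=4$, the conclusion of Theorem \ref{thm-main} holds with (a) replaced by
$|\ric(g_i)|\le\Lambda$.
\end{theorem}

\begin{definition}\label{def-conv}
Convergence in these theorems means that $(M_i,g_i)$ converges in the
Gromov--Hausdorff sense to a compact length space $(X,d)$, and that there are a
finite set $S\subset X$ and a K\"ahler Ricci soliton $(g,J,f)$ on
$X^*=X\setminus S$, inducing $d$ locally, with the following properties.
\begin{enumerate}
\item[(a)] There are open sets $U_i$ exhausting $X^*$ and embeddings
$\phi_i:U_i\to M_i$ such that $\phi_i^*(g_i,J_i,f_i)\to(g,J,f)$ smoothly on
compact sets.
\item[(b)] Each $p\in S$ has a neighbourhood $\mathbb B/\Gamma$, where
$\mathbb B\subset\mathbb C^{n/2}$ is a ball about $0$ and
$\Gamma\subset U(n/2)$ is a finite group acting freely on
$\mathbb B\setminus\{0\}$. The lift of $J$ is the standard complex structure,
and the lifts of $g$ and $f$ extend smoothly over $0$ to a K\"ahler Ricci
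soliton on $\mathbb B$.
\end{enumerate}
\end{definition}

The contribution of this paper is the proof. It is known that the Ricci bound
can be dropped: see Weber \cite{Web} and Haslhofer and M\"uller \cite{HM}, who
work with Riemannian solitons and pointed limits, and also X.~Zhang \cite{XZ}
for an earlier Riemannian version. Without a curvature hypothesis one obtains
limits with larger singular sets \cite{ZZ,GPSS}.

The proofs of orbifold compactness known to us follow the scheme of the Einstein
case. In \cite{CS} it runs as follows. A Sobolev inequality and Moser iteration
give $\epsilon$-regularity. The tangent cones at a singular point are shown to
be flat cones, and a $C^0$ orbifold chart is assembled from annuli at all
scales. The curvature is then estimated by Sibner's method if $n>4$ and by
Uhlenbeck's gauge argument if $n=4$. Finally the chart is improved to $C^{1,1}$,
and then to $C^\infty$ by a bootstrap in harmonic coordinates.

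None of these steps is carried out or quoted here. We estimate the curvature
before choosing any coordinates, and the first chart we construct is already
smooth. The steps are these.
\begin{enumerate}
\item A single test function in Perelman's functional bounds the diameter and
rules out collapsing.
\item Shi's estimates give $\epsilon$-regularity, and hence smooth convergence
off a finite set $S$.
\item Time integrals of the heat kernel give barriers at each $p\in S$. The
maximum principle shows that punctured balls about $p$ are connected and that
every $\nabla^k\rem$ is bounded near $p$.
\item By Liouville's theorem, only finitely many short geodesics from a generic
point $q$ near $p$ run into $p$. The metric $\exp_q^*g$ extends smoothly across
the corresponding rays, and $\exp_q$ becomes the orbifold chart.
\end{enumerate}

Several ingredients are borrowed. Step 1 is Perelman's noncollapsing argument
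\cite{Per}, used to bound the diameter as by Topping \cite{Top} and, for
solitons, Wu \cite{Wu}. The conformal change in Section \ref{sec-perelman} is
due to Z.~Zhang \cite{ZZ}. The use of an improved Kato inequality goes back to
\cite{BKN}. Our derivation of it is essentially the one in \cite[\S9]{JN}, and a
version for solitons appears in \cite{BY}. Antonelli and Sz\'ekelyhidi \cite{AS}
combine such an inequality with barriers made from Green's functions to bound
gradients of eigenfunctions near a singular set; the estimates in step 3 follow
the same pattern. The closest work to step 4 is that of Smith and Yang
\cite{SY}, who remove a point singularity by constructing an exponential map
centred at the singular point itself. We have not found in the literature the
construction from a generic regular point, which needs only the ordinary
exponential map.

The results we quote are classical theorems about smooth manifolds, and each is
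stated where it is used.

\section{Perelman's functional and uniform bounds}\label{sec-perelman}

In this section and the next, $(M,g,f)$ is one of the solitons of Theorem
\ref{thm-main}. The letters $C,c$ denote positive constants which may change
from line to line and do not depend on $i$. We put
$\Delta_f=\Delta-\nabla_{\nabla f}$ and write $*$ for a contraction of tensors
with universal coefficients.

After adding a constant to $f$, we have the standard consequences of
(\ref{eq-soliton}) and the Bianchi identities:
\begin{gather}
\Delta f=n-R,\qquad R+|\nabla f|^2=2f,\qquad \Delta_fR=2R-2|\ric|^2,
\label{eq-identities}\\
\textstyle\sum_i\nabla_iR_{ijkl}=\sum_iR_{ijkl}\nabla_if. \label{eq-div}
\end{gather}
The third identity, at a minimum of $R$, gives $R\ge0$.

Let $\psi_t$, $t\le0$, be the flow of $(1-2t)^{-1}\nabla f$ with
$\psi_0=\mathrm{id}$. Then $g(t)=(1-2t)\psi_t^*g$ solves $\partial_tg=-2\ric$.
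Under this flow the tensor $T=\nabla^k\rem$ satisfies
$(\partial_t-\Delta)T=\sum_j\nabla^j\rem*\nabla^{k-j}\rem$. At $t=0$ we also
have $\partial_tT=-2T+\nabla_{\nabla f}T+\nabla^2f*T$, and $\nabla^2f=g-\ric$.
Hence
\begin{equation}\label{eq-laplace}
|\Delta_f\nabla^k\rem|\le C_k\Big(|\nabla^k\rem|
+\sum_{j=0}^k|\nabla^j\rem|\,|\nabla^{k-j}\rem|\Big).
\end{equation}

Perelman's functional is
$$\mu(g,\tau)=\inf_\varphi\int_M\Big(4\tau|\nabla\varphi|^2+\tau R\varphi^2
-\varphi^2\log\varphi^2\Big)dV-\frac n2\log(4\pi\tau)-n,$$
the infimum being over Lipschitz $\varphi$ with $\int\varphi^2=1$. It is finite.
It is also continuous in $\tau$, because an infimum of affine functions is
concave. Perelman \cite[\S3]{Per} proved that $\mu(g(t),\tau-t)$ is
nondecreasing in $t$ along a Ricci flow on a compact manifold. By scale and
diffeomorphism invariance, for $t<0$,
$$\mu(g,\tau)\ge\mu(g(t),\tau-t)=\mu\Big(g,\frac{\tau-t}{1-2t}\Big).$$
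Letting $t\to-\infty$ gives the known fact (compare \cite{LW}) that
$\mu(g,\tau)\ge\mu(g,1/2)\ge A$ for all $\tau>0$.

\begin{lemma}\label{lem-collapse}
Let $\kappa>0$ be less than the volume of the Euclidean unit ball. If
$\vol B(x,s')<\kappa s'^n$, then there is $s<s'$ with
$\vol B(x,s)=\kappa s^n$ and
\begin{equation}\label{eq-average}
\frac{s^2}{\vol B(x,s)}\int_{B(x,s)}R\,dV\ \ge\ 2^{-n}(A-\log\kappa)-16 .
\end{equation}
\end{lemma}

\begin{proof}
Let $s$ be the first radius at which $\vol B(x,s)=\kappa s^n$, and put
$B=B(x,s)$. Then $\vol B(x,s/2)\ge2^{-n}\vol B$. Take $\varphi=\lambda\eta$,
where $0\le\eta\le1$ equals $1$ on $B(x,s/2)$, vanishes outside $B$ and has
$|\nabla\eta|\le2/s$. The normalization gives $\lambda^2\le2^n/\vol B$, and
Jensen's inequality gives $-\int\varphi^2\log\varphi^2\le\log\vol B$. Therefore
$$A\le\mu(g,s^2)\le2^{n+4}+\frac{2^ns^2}{\vol B}\int_BR\,dV+\log\kappa.
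\qedhere$$
\end{proof}

\begin{proposition}\label{prop-bounds}
The quantities $\vol(M)$, $\diam(M)$, $|f|$, $|\nabla f|$ and $R$ are at most
$C$, and
\begin{equation}\label{eq-volume}
c\,s^n\le\vol B(x,s)\le Cs^n\qquad(0<s\le1).
\end{equation}
The heat kernel $H$ of the metric $\tilde g=e^{-2f/(n-2)}g$ satisfies
\begin{equation}\label{eq-heat}
c\,t^{-n/2}e^{-Cd(x,y)^2/t}\le H(x,y,t)\le C\,t^{-n/2}e^{-c\,d(x,y)^2/t}
\qquad(0<t\le2).
\end{equation}
\end{proposition}

\begin{proof}
The average of $R$ is $n$, so $n^{n/2}\vol(M)\le\int R^{n/2}\le C$. Fix $\kappa$
so small that the right side of (\ref{eq-average}) is at least $1$. By Lemma
\ref{lem-collapse} and H\"older's inequality, every unit ball has either volume
at least $\kappa$ or $\int R^{n/2}\ge\kappa$. Since $\int_M(1+R^{n/2})\le C$,
the number of disjoint unit balls is bounded, and so is the diameter.

By (\ref{eq-identities}) we have $f\ge0$ and $|\nabla f|\le\sqrt{2f}$, and
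$2f=R\le n$ at a minimum of $f$. Thus $\sqrt{2f}\le\sqrt n+\diam(M)$, which
bounds $f$, $|\nabla f|$ and $R$. Now choose $\kappa$ so small that the right
side of (\ref{eq-average}) exceeds this bound for $R$. Lemma \ref{lem-collapse}
gives the lower bound in (\ref{eq-volume}).

The metrics $g$ and $\tilde g$ are uniformly equivalent. The formulas for a
conformal change, with (\ref{eq-soliton}) and (\ref{eq-identities}), give
\begin{equation}\label{eq-conformal}
\ric(\tilde g)=g+\frac{df\otimes df+(n-2f)g}{n-2},\qquad
\Delta_{\tilde g}=e^{2f/(n-2)}\Delta_f .
\end{equation}
So $\tilde g$ has bounded Ricci curvature, and Bishop's comparison theorem gives
the upper bound in (\ref{eq-volume}). On a complete manifold with $\ric\ge-K$,
the estimates of Li and Yau \cite{LY} (see also \cite[\S5.6]{SC}) bound the heat
kernel, for $t\le2$, above and below by expressions
$C'\,\vol B(x,\sqrt t)^{-1}e^{-c'd(x,y)^2/t}$ whose constants depend only on $n$
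and $K$. Applied to $\tilde g$, this is (\ref{eq-heat}).
\end{proof}

\section{An $\epsilon$-regularity lemma}

We use Shi's local estimates (\cite{Shi}, \cite[\S13]{HamSing}) in the following
form. Suppose a Ricci flow has $|\rem|\le s^{-2}$ on $U\times[-\alpha s^2,0]$,
where $U$ is an open set compactly containing the $g(-\alpha s^2)$-ball of
radius $s/8$ about $x$. Then $|\nabla^k\rem|(x,0)\le C(n,k,\alpha)s^{-2-k}$.

Choose $\alpha$ with $\alpha\sup|\nabla f|\le1/8$. For $s\le1$ and
$-\alpha s^2\le t\le0$, the map $\psi_t$ moves points by at most $s/8$. Taking
$U=B(x,s/2)$, we obtain for $s\le1$:
\begin{equation}\label{eq-shi}
|\rem|\le s^{-2}\ \text{on }B(x,s)\quad\Longrightarrow\quad
|\nabla^k\rem|(x)\le C_ks^{-2-k}.
\end{equation}

\begin{lemma}\label{lem-eps}
For each $\theta\in(0,1]$ there is $\epsilon(\theta)>0$, independent of $i$,
such that if $s\le1$ and $\int_{B(x,s)}|\rem|^{n/2}<\epsilon(\theta)$, then
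$|\rem|(x)\le\theta s^{-2}$.
\end{lemma}

\begin{proof}
We use the usual choice of a point of almost maximal curvature. Suppose that
$|\rem|(x)>\theta s^{-2}$, and let $y$ maximize $(s-d(x,\cdot))^2|\rem|$ on
$\bar B(x,s)$. Put $Q=|\rem|(y)$ and $\ell=s-d(x,y)$. Then $\ell^2Q>\theta$, and
$|\rem|\le4Q$ on $B(y,\ell/2)$.

Let $\rho=\frac12\sqrt{\theta/Q}<\ell/2$. On $B(y,\rho)$ we have
$|\rem|\le\rho^{-2}$, so (\ref{eq-shi}) gives $|\nabla\rem|\le C\rho^{-3}$ on
$B(y,\rho/2)$. Since $Q=\theta\rho^{-2}/4$, it follows that
$|\rem|\ge\theta\rho^{-2}/8$ on $B(y,c\theta\rho)\subset B(x,s)$. By
(\ref{eq-volume}), $\int_{B(x,s)}|\rem|^{n/2}\ge c\,\theta^{3n/2}$, and we take
this number as $\epsilon(\theta)$.
\end{proof}

\section{Topological structure of a limit}

We pass to subsequences without further comment. By Proposition
\ref{prop-bounds} the $M_i$ are uniformly totally bounded. By Gromov's theorem
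they converge to a compact length space $(X,d)$, which by (\ref{eq-volume}) is
not a point. We regard $X$ and all the $M_i$ as subsets of one compact metric
space. The measures $|\rem|^{n/2}dV_{g_i}$ converge weakly to a finite measure
$\nu$ on $X$. The set
$$S=\{p\in X:\ \nu(\{p\})\ge\epsilon(1)\}$$
is finite. Put $X^*=X\setminus S$.

Suppose $x_i\to x$, $s\le1$ and $\nu(\bar B(x,2s))<\epsilon(\theta)$. Then Lemma
\ref{lem-eps} and (\ref{eq-shi}) give, for large $i$,
\begin{equation}\label{eq-local}
|\rem|\le\theta s^{-2}\ \text{on }B(x_i,s),\qquad
|\nabla^k\rem|\le C_ks^{-2-k}\ \text{on }B(x_i,s/2).
\end{equation}
This applies to every $x\in X^*$, with $\theta=1$ and $s$ small.

We now use the local Cheeger--Gromov theorem (see \cite{CGT,HamComp} and
\cite[\S2]{And}). Suppose every point of an open set $X^*\subset X$ is the limit
of the centres of balls in $M_i$, of a fixed radius, whose volumes are bounded
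from below and on which each $|\nabla^k\rem|$ is uniformly bounded. Then $X^*$
is a smooth manifold with a metric $g$ inducing $d$ locally. Moreover there are
open sets $U_i$ exhausting $X^*$ and embeddings $\phi_i:U_i\to M_i$, converging
locally uniformly to the identity, such that $\phi_i^*g_i\to g$ smoothly on
compact sets.

The tensors $J_i$ are parallel and orthogonal, the $f_i$ are bounded in $C^1$,
and $\nabla^2f_i=g_i-\ric(g_i)$. So their pullbacks converge smoothly as well.
This proves part (a) of Definition \ref{def-conv}. Formulas
(\ref{eq-soliton})--(\ref{eq-laplace}) and (\ref{eq-conformal}), and the bounds
on $f$ and $\nabla f$, hold on $X^*$.

From now on we fix $p\in S$ and write $r=d(p,\cdot)$ and
$B^*(s)=\{0<r<s\}$. The symbols $O$ and $o$ refer to $r\to0$. Since $\nu$ is
finite, $\nu(B^*(s))\to0$ as $s\to0$. Applying (\ref{eq-local}) with $s=r(x)/4$,
and passing (\ref{eq-volume}) to the limit, we get for small $s$
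\begin{equation}\label{eq-decay}
|\rem|=o(r^{-2}),\qquad|\nabla^k\rem|=O(r^{-2-k}),\qquad\vol B^*(s)\le Cs^n .
\end{equation}

The next lemma supplies all the barriers we need. We write $u\asymp v$ for
$cv\le u\le Cv$.

\begin{lemma}\label{lem-barrier}
Let $y\in X$, $d_y=d(y,\cdot)$, and $-2<a\le n-2$ with $a\ne0$. There is a
smooth function $h_{y,a}$ on $X^*\setminus\{y\}$ with the following properties,
the constants being independent of $y$.
\begin{enumerate}
\item[(i)] $h_{y,a}\asymp d_y^{-a}$ if $a>0$, and $h_{y,a}\asymp1$ if $a<0$.
\item[(ii)] $\Delta_fh_{y,a}\le C-c\,d_y^{-a-2}$ if $a<n-2$.
\item[(iii)] $\Delta_fh_{y,n-2}\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $y_i\to y$, and let $H_i$ be the heat kernel of $\tilde g_i$, extended by
zero for $t\le0$. On compact subsets of $(X^*\setminus\{y\})\times(-1,2)$ the
functions $H_i(y_i,\phi_i(\cdot),t)$ solve heat equations with smoothly
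converging coefficients, and they are uniformly bounded by (\ref{eq-heat}). By
interior parabolic estimates, a subsequence converges smoothly to a solution
$H_y$ of $\partial_tH_y=\Delta_{\tilde g}H_y$. It vanishes for $t\le0$ and
satisfies (\ref{eq-heat}). With $\sigma=(n-2-a)/2\ge0$, define
$$h_{y,a}=\int_0^1t^\sigma H_y\,dt,\qquad\text{so that}\qquad
\Delta_{\tilde g}h_{y,a}=H_y(\cdot,1)-\sigma\int_0^1t^{\sigma-1}H_y\,dt .$$
For fixed $\beta>0$, the integral $\int_0^1t^{-1-b/2}e^{-\beta d_y^2/t}dt$ is
comparable to $d_y^{-b}$ if $b>0$, and to $1$ if $b<0$, because $d_y$ is
bounded. Taking $b=a$ gives (i). Taking $b=a+2$ and using (\ref{eq-conformal})
gives (ii). For (iii), note that $\sigma=0$ when $a=n-2$.
\end{proof}

Write $h_a=h_{p,a}$. Fix a small $s_0$ such that $\bar B(p,s_0)\cap S=\{p\}$ and
$\Delta_fh_1<0$ on $B^*(s_0)$. This is possible since $1<n-2$.

\begin{proposition}\label{prop-connected}
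For $s\le s_0$ the punctured ball $B^*(s)$ is connected.
\end{proposition}

\begin{proof}
Every component has $p$ in its closure, as one sees by following a shortest path
to $p$. Suppose that $U$ and $U'$ are distinct components. Take $y\in U'$ with
$r(y)<s/2$, and put $G=h_{y,n-2}$. Since $y\notin\bar U$, the function $G$ is
bounded on $U$.

For $\eta>0$ the function $G-\eta h_1$ tends to $-\infty$ at $p$ along $U$, and
$\Delta_f(G-\eta h_1)>0$ in $U$. So its maximum over $\bar U\setminus\{p\}$ is
attained where $r=s$, and there $G\le Cs^{2-n}$. Letting $\eta\to0$, we get
$G\le Cs^{2-n}$ on $U$. Approaching $p$ from within $U$ now gives
$c\,r(y)^{2-n}\le Cs^{2-n}$. This is false for $y$ close to $p$.
\end{proof}

\section{A smooth orbifold structure on a limit}

\subsection{Curvature bounds near a singular point}

\begin{lemma}\label{lem-remove}
Let $u>0$ be smooth on $B^*(s_0)$ with $\Delta_fu\ge-Vu$, where $V\ge0$. Suppose
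that $u=O(r^{-\gamma})$ for some $0<\gamma<2$.
\begin{enumerate}
\item[(i)] If $V=o(r^{-2})$, then $u=O(r^{-1/2})$.
\item[(ii)] If $V=O(r^{-1})$, then $u=O(1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $a\in(\gamma,2)$, so that $a<n-2$. Let $b=1/2$ in case (i) and $b=-1/2$ in
case (ii). In both cases $Vh_a=o(r^{-a-2})$ and $Vh_b=o(r^{-b-2})$. By Lemma
\ref{lem-barrier} there is $s_1<s_0$ such that, for every $\eta>0$, the function
$h=h_b+\eta h_a$ satisfies $\Delta_fh+Vh<0$ on $B^*(s_1)$.

The ratio $u/h$ tends to $0$ at $p$, so it attains a maximum $m>0$ on
$\{0<r\le s_1\}$. If this happened at a point with $r<s_1$, then $u-mh$ would
have a local maximum equal to zero there, and
$$0\ge\Delta_f(u-mh)>-Vu+mVh=0,$$
which is absurd. So $m\le\max_{r=s_1}u/h_b$, a bound independent of $\eta$.
Letting $\eta\to0$ gives $u=O(h_b)$.
\end{proof}

\begin{proposition}\label{prop-curvature}
For every $k\ge0$, $|\nabla^k\rem|$ is bounded on $B^*(s_0)$.
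\end{proposition}

\begin{proof}
Let $k=0$. In any orthonormal frame, the second Bianchi identity and
(\ref{eq-div}) give, for $i,j>1$,
\begin{align*}
\nabla_1R_{ijkl}&=-\nabla_iR_{j1kl}-\nabla_jR_{1ikl},\\
\nabla_1R_{1jkl}&=-\sum_{m>1}\nabla_mR_{mjkl}+\sum_mR_{mjkl}\nabla_mf .
\end{align*}
Hence there is $\delta=\delta(n)\in(0,1/2]$ such that
$$\delta|\nabla_1\rem|^2\le\sum_{m>1}|\nabla_m\rem|^2+|\nabla f|^2|\rem|^2 .$$
Let $w=(1+|\rem|^2)^{1/2}$, and choose the first vector of the frame along
$\nabla w$. Then $|\nabla w|\le|\nabla_1\rem|$, so
$(1+\delta)|\nabla w|^2\le|\nabla\rem|^2+Cw^2$. Together with
(\ref{eq-laplace}) this gives
$$w\Delta_fw=\langle\rem,\Delta_f\rem\rangle+|\nabla\rem|^2-|\nabla w|^2
\ge\delta|\nabla w|^2-Cw^3 .$$
Thus $u=w^{1-\delta}$ satisfies
$$\Delta_fu=(1-\delta)w^{-1-\delta}\big(w\Delta_fw-\delta|\nabla w|^2\big)
\ge-Cwu .$$
By (\ref{eq-decay}), $w=o(r^{-2})$ and $u=O(r^{-2+2\delta})$. Part (i) of Lemma
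\ref{lem-remove} gives $u=O(r^{-1/2})$, and so $w\le u^2=O(r^{-1})$. Part (ii)
then shows that $u$ is bounded.

Now let $k\ge1$, and assume that the derivatives of order less than $k$ are
bounded. We first improve (\ref{eq-decay}) by interpolation. By Taylor's formula
and the equivalence of norms on polynomials of degree less than $j$, a smooth
function $F$ on $[0,\ell]$ satisfies, for $j\ge2$,
$$\ell\,|F'(0)|\le C_j\big(\sup|F|+\ell^j\sup|F^{(j)}|\big).$$
Take a unit speed geodesic starting at a point $x$ near $p$, and let $F$ be a
component of $\nabla^{k-1}\rem$ in a parallel orthonormal frame along it. Put
$\ell=r(x)^{3/2}\le r(x)/2$ and $j=2k+2$. Then $|F|\le C$, and (\ref{eq-decay})
gives $\ell^j|F^{(j)}|\le Cr(x)^{j/2-1-k}=C$. Therefore
$|\nabla^k\rem|=O(r^{-3/2})$.

Let $u=(1+|\nabla^k\rem|^2)^{1/2}$. Since $|\nabla u|\le|\nabla^{k+1}\rem|$,
inequality (\ref{eq-laplace}) and the induction hypothesis give
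$$u\Delta_fu\ge\langle\nabla^k\rem,\Delta_f\nabla^k\rem\rangle\ge-Cu^2 .$$
Part (ii) of Lemma \ref{lem-remove}, with $\gamma=3/2$, completes the induction.
\end{proof}

\subsection{Extending the soliton over a singular point}

We need one fact from calculus.

\begin{lemma}\label{lem-extend}
Let $W\subset\mathbb R^n$ be an open ball, $n\ge3$, and let $L$ be a finite
union of closed segments and points.
\begin{enumerate}
\item[(i)] A smooth function on $W\setminus L$ whose derivatives of each order
are bounded extends smoothly to $W$.
\item[(ii)] Let $W$ carry a smooth Riemannian metric. A continuous map from $W$
to a Riemannian $n$-manifold which is a local isometry on $W\setminus L$ is a
smooth local isometry on $W$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $x\notin L$, the points $y$ such that $[x,y]$ meets $L$ lie in finitely many
planes. So $[x,y]$ misses $L$ for a dense set of pairs $(x,y)$. It follows that
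the function in (i) and each of its derivatives are Lipschitz. They extend
continuously to $W$, and Taylor's formula extends with them. This proves (i).

For (ii), work in coordinates near a point and its image. Off $L$, the first
derivatives of the map are bounded. The transformation law for Christoffel
symbols expresses its second derivatives as a smooth function of the point, the
image and the first derivatives. So all derivatives are locally bounded, and (i)
applies. The extension preserves the metric by continuity.
\end{proof}

Fix $\rho<\min(1,s_0/4)$ such that $\rho^2\sup_{B^*(s_0)}|\rem|$ is smaller than
a dimensional constant, to be specified in Lemma \ref{lem-normal}. Let
$q\in B^*(\rho)$. For a unit vector $v$ at $q$, let $T(v)\in[r(q),\infty]$ be the
time of existence of the geodesic $\exp_q(tv)$ in $X^*$. The function $T$ is
lower semicontinuous. If $T(v)<\rho$, the geodesic converges to $p$ as
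$t\to T(v)$, because $X$ is complete and $p$ is the only point of $S$ within
reach. Set
$$D_q=\{x\in T_qX^*:|x|<\rho\},\qquad
\Omega_q=\{tv:\ |v|=1,\ 0\le t<\min(\rho,T(v))\}.$$
Then $\Omega_q$ is an open star-shaped subset of $D_q$, and $\exp_q$ maps it into
$B^*(2\rho)$. We use orthonormal linear coordinates on $T_qX^*$.

The next lemma is the usual estimate in normal coordinates (compare
\cite[\S4]{HamComp}). We include the proof to show that it holds on a
star-shaped domain.

\begin{lemma}\label{lem-normal}
On $\Omega_q$ we have $\frac12|\xi|\le|d\exp_q(\xi)|\le2|\xi|$, and the partial
derivatives of each order of $\exp_q^*g$, $\exp_q^*J$ and $\exp_q^*f$ are
bounded.
\end{lemma}

\begin{proof}
Trivialize $\exp_q^*TX^*$ by parallel transport along rays. In this frame let
$\vartheta$ be the $\mathbb R^n$-valued form $d\exp_q$, and let $\omega$ be the
connection form. Denote by $\vartheta_t$ and $\omega_t$ their pullbacks under
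$x\mapsto tx$, for $0\le t\le1$. Cartan's structure equations give the linear
system
\begin{equation}\label{eq-cartan}
\partial_t\vartheta_t=dx+\omega_tx,\qquad
\partial_t\omega_t=\rem_{tx}(x,\vartheta_t),\qquad\vartheta_0=0,\quad\omega_0=0 .
\end{equation}
In particular $\partial_t^2\vartheta_t=\rem_{tx}(x,\vartheta_t)x$, which is the
Jacobi equation. If $\rho^2\sup|\rem|$ is small, it gives
$|\vartheta-dx|\le1/2$. This is the first claim.

For a tensor field $P$, let $P_k$ be the array of components of $\nabla^kP$ in
our frame, viewed as a function on $\Omega_q$. Then
\begin{equation}\label{eq-components}
dP_k=P_{k+1}*\vartheta+P_k*\omega .
\end{equation}
Take $P=\rem$. All the $P_k$ are bounded by Proposition \ref{prop-curvature}.
Suppose they all have bounded partial derivatives up to order $j$.
Differentiating (\ref{eq-cartan}) in $x$ and using Gronwall's inequality, we find
that the same holds for $\vartheta$ and $\omega$. By (\ref{eq-components}), all
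the $P_k$ then have bounded derivatives up to order $j+1$. By induction,
$\vartheta$ and $\omega$ have bounded derivatives of every order.

Finally, $g$ and $J$ are parallel, and every $\nabla^kf$ is bounded by
(\ref{eq-soliton}) and Proposition \ref{prop-curvature}. Applying
(\ref{eq-components}) to these three tensors, and using that $\vartheta^{-1}$ is
bounded, gives the second claim.
\end{proof}

We now choose $q$. Let
$$E_q(\epsilon)=\{x\in\Omega_q:\ r(\exp_qx)<\epsilon\},$$
and let $|E_q(\epsilon)|$ be its Lebesgue measure.

\begin{lemma}\label{lem-generic}
For almost every $q\in B^*(\rho)$,
\begin{equation}\label{eq-generic}
\liminf_{\epsilon\to0}\epsilon^{-n}|E_q(\epsilon)|<\infty .
\end{equation}
For such $q$, only finitely many unit vectors $v$ at $q$ have $T(v)<\rho$.
\end{lemma}

\begin{proof}
The time-one map of the geodesic flow on $TX^*$ is injective where it is defined,
and by Liouville's theorem it preserves the measure $dV\,dx$. It sends
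$\bigcup_qE_q(\epsilon)$ into the set of vectors of length less than $\rho$ based
in $B^*(\epsilon)$. Hence, by (\ref{eq-decay}),
$$\int_{B^*(\rho)}|E_q(\epsilon)|\,dV(q)\le C\,\vol B^*(\epsilon)\le C\epsilon^n,$$
and Fatou's lemma gives (\ref{eq-generic}).

Suppose $T(v)<\rho$, and let $\epsilon<r(q)$. Let $K$ be the closed cap of angular
radius $\epsilon/10$ about $v$ in the unit sphere. The function $T$ attains its
minimum $T_0\in[r(q),\rho)$ on $K$, say at $v_0$. The sector
$\{tw:w\in K,\ 0\le t<T_0\}$ is a convex subset of $\Omega_q$. So $\exp_q$ is
$2$-Lipschitz on it, and $\exp_q(tv_0)\to p$ as $t\to T_0$.

The part of the sector with $t>T_0-\epsilon/10$ lies within $3\epsilon/10$ of
$T_0v_0$, and is therefore contained in $E_q(\epsilon)$. Its measure is at least
$c\,r(q)^{n-1}\epsilon^n$. Given finitely many such vectors $v$, these sets are
disjoint for small $\epsilon$. So (\ref{eq-generic}) bounds their number.
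\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
It remains to prove part (b) of Definition \ref{def-conv} at $p$. Fix $q$ as in
Lemma \ref{lem-generic}. Then $L=D_q\setminus\Omega_q$ is a finite union of
radial segments. By Lemmas \ref{lem-extend} and \ref{lem-normal}, the tensors
$\exp_q^*(g,J,f)$ extend smoothly to $(\hat g,\hat J,\hat f)$ on the whole ball
$D_q$, and $\hat g$ is positive definite. By continuity $\hat J$ is a parallel
orthogonal almost complex structure and (\ref{eq-soliton}) holds. So we have a
smooth K\"ahler Ricci soliton on $D_q$. We show that a small ball in it is the
required chart.

The map $\exp_q$ is $2$-Lipschitz along every segment that misses $L$. As in
Lemma \ref{lem-extend}, it extends to a $2$-Lipschitz map
$\Phi:D_q\to\bar B(p,2\rho)$. Let $Z=\Phi^{-1}(p)$. This set is nonempty, because
a shortest path from $q$ to $p$ is a geodesic of length less than $\rho$. For
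$z\in Z$ and small $\epsilon$, the Euclidean ball of radius $\epsilon/2$ about
$z$ lies in $E_q(\epsilon)\cup L$. So $Z$ is finite by (\ref{eq-generic}). By
Lemma \ref{lem-extend}(ii), $\Phi$ is a local isometry on $D_q\setminus Z$. In
particular it does not increase lengths.

Pick $z_0\in Z$, and let $\hat r$ be the $\hat g$-distance from $z_0$. Choose
$s<s_0$ so that $\{\hat r<3s\}$ is a relatively compact normal ball containing no
other point of $Z$. Put $\hat B=\{\hat r<s\}$. We claim that
\begin{equation}\label{eq-radius}
r\circ\Phi=\hat r\quad\text{on }\hat B .
\end{equation}
We already know that $r\circ\Phi\le\hat r$. Given $x\in\hat B\setminus\{z_0\}$,
take a shortest path from $\Phi(x)$ to $p$ and lift it by $\Phi$, starting at
$x$. The lift has length less than $s$, so it stays in $\{\hat r<2s\}$, and it
can be continued until it converges to a point of $Z$. That point must be $z_0$.
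Hence $\hat r(x)\le r(\Phi(x))$, which proves the claim.

By (\ref{eq-radius}), the local isometry
$\Phi:\hat B\setminus\{z_0\}\to B^*(s)$ is proper. Its target is connected by
Proposition \ref{prop-connected}, so it is a finite covering. Since
$\hat B\setminus\{z_0\}$ is simply connected, it is the universal covering. The
deck group $\Gamma$ is finite, acts freely, and preserves $\hat g$, $\hat J$,
$\hat f$ and $\hat r$. Its elements extend continuously by fixing $z_0$, and the
extensions are smooth by Lemma \ref{lem-extend}(ii). Thus $\Phi$ identifies
$\hat B/\Gamma$ with $B(p,s)$.

Finally we linearize $\Gamma$ by Cartan's averaging. Identify the tangent space
at $z_0$ unitarily with $\mathbb C^{n/2}$. The structure $\hat J$ is parallel and
hence integrable, so by the Newlander--Nirenberg theorem there are holomorphic
coordinates $\zeta$ centred at $z_0$ with $d\zeta_{z_0}=\mathrm{id}$. Then
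$$\zeta'=\frac1{|\Gamma|}\sum_{\gamma\in\Gamma}(d\gamma_{z_0})^{-1}\circ\zeta\circ\gamma$$
is another such coordinate system, and
$\zeta'\circ\gamma=d\gamma_{z_0}\circ\zeta'$ with $d\gamma_{z_0}\in U(n/2)$. A
small ball $\mathbb B$ in the coordinates $\zeta'$ has all the properties in
Definition \ref{def-conv}(b).
\end{proof}

\begin{remark}
Hypothesis (b) was used only to bound the diameter and to obtain the lower bound
in (\ref{eq-volume}). It may therefore be replaced by these two bounds, which
gives the remaining version of the theorem stated in \cite{CS}. Also, the complex
structure played no part in the estimates. With $J$ omitted, the same proof
applies to compact gradient shrinking Ricci solitons of any dimension $n\ge4$.
\end{remark}

\section{The case of complex surfaces}

\begin{proof}[Proof of Theorem \ref{thm-four}]
By the soliton equation the K\"ahler class of $M_i$ is $2\pi c_1$. So $c_1>0$ and
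$\vol(M_i)=2\pi^2c_1^2$. Kodaira's vanishing theorem gives $h^{0,1}=h^{0,2}=0$.
Hence $b_1=0$, the Euler number $\chi$ is positive, and Noether's formula reads
$c_1^2+\chi=12$. Thus $c_1^2$ and $\chi$ are both less than $12$. By the
Gauss--Bonnet formula,
$$\int_{M_i}|\rem|^2\,dV=32\pi^2\chi+\int_{M_i}\big(4|\ric|^2-R^2\big)\,dV\le C .$$
So hypothesis (a) holds, and Theorem \ref{thm-main} applies.
\end{proof}

\begin{thebibliography}{99}

\bibitem{And} M.~Anderson: Ricci curvature bounds and Einstein metrics on compact
manifolds; J. Amer. Math. Soc. 2 (1989), 455--490.

\bibitem{AS} G.~Antonelli, G.~Sz\'ekelyhidi: Removability of non-isolated
singularities for Einstein metrics and RCD spaces; arXiv:2609.01464.

\bibitem{BKN} S.~Bando, A.~Kasue, H.~Nakajima: On a construction of coordinates
at infinity on manifolds with fast curvature decay and maximal volume growth;
Invent. Math. 97 (1989), 313--349.

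\bibitem{BY} R.~Buzano, L.~Yudowitz: Bubble-tree convergence and local
diffeomorphism finiteness for gradient Ricci shrinkers; arXiv:2206.06791.

\bibitem{CS} H.-D.~Cao, N.~Sesum: A compactness result for K\"ahler Ricci
solitons; Adv. Math. 211 (2007), 794--818; arXiv:math/0504526.

\bibitem{CGT} J.~Cheeger, M.~Gromov, M.~Taylor: Finite propagation speed, kernel
estimates for functions of the Laplace operator, and the geometry of complete
Riemannian manifolds; J. Diff. Geom. 17 (1982), 15--53.

\bibitem{GPSS} B.~Guo, D.~H.~Phong, J.~Song, J.~Sturm: Compactness of
K\"ahler-Ricci solitons on Fano manifolds; arXiv:1805.03084.

\bibitem{HamComp} R.~Hamilton: A compactness property for solutions of the Ricci
flow; Amer. J. Math. 117 (1995), 545--572.

\bibitem{HamSing} R.~Hamilton: The formation of singularities in the Ricci flow;
Surveys in Differential Geometry, vol.~2, International Press (1995), 7--136.

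\bibitem{HM} R.~Haslhofer, R.~M\"uller: A compactness theorem for complete Ricci
shrinkers; Geom. Funct. Anal. 21 (2011), 1091--1116.

\bibitem{JN} W.~Jiang, A.~Naber: $L^2$ curvature bounds on manifolds with bounded
Ricci curvature; Ann. of Math. 193 (2021), 107--222; arXiv:1605.05583.

\bibitem{LY} P.~Li, S.-T.~Yau: On the parabolic kernel of the Schr\"odinger
operator; Acta Math. 156 (1986), 153--201.

\bibitem{LW} Y.~Li, B.~Wang: Heat kernel on Ricci shrinkers; Calc. Var. Partial
Differential Equations 59 (2020), article 194.

\bibitem{Per} G.~Perelman: The entropy formula for the Ricci flow and its
geometric applications; arXiv:math/0211159.

\bibitem{SC} L.~Saloff-Coste: Aspects of Sobolev-type inequalities; London Math.
Soc. Lecture Note Series 289, Cambridge University Press (2002).

\bibitem{Shi} W.-X.~Shi: Deforming the metric on complete Riemannian manifolds;
J. Diff. Geom. 30 (1989), 223--301.

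\bibitem{SY} P.~D.~Smith, D.~Yang: Removing point singularities of Riemannian
manifolds; Trans. Amer. Math. Soc. 333 (1992), 203--219.

\bibitem{Tian} G.~Tian: On Calabi's conjecture for complex surfaces with positive
first Chern class; Invent. Math. 101 (1990), 101--172.

\bibitem{Top} P.~Topping: Diameter control under Ricci flow; Comm. Anal. Geom. 13
(2005), 1039--1055.

\bibitem{Web} B.~Weber: Convergence of compact Ricci solitons; Int. Math. Res.
Not. (2011), 96--118; arXiv:0804.1158.

\bibitem{Wu} J.-Y.~Wu: Sharp upper diameter bounds for compact shrinking Ricci
solitons; arXiv:2008.02893.

\bibitem{XZ} X.~Zhang: Compactness theorems for gradient Ricci solitons; J. Geom.
Phys. 56 (2006), 2481--2499.

\bibitem{ZZ} Z.~Zhang: Degeneration of shrinking Ricci solitons; Int. Math. Res.
Not. (2010), 4137--4158; arXiv:0909.2313.

\end{thebibliography}
\end{document}
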